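\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Stable oscillations without Hopf bifurcations:\\ A case study of the dual futile cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Whether the sequential and distributive dual futile cycle can oscillate is a long-standing question in the theory of reaction networks. Vassena recently excluded Hopf bifurcations under mass action. For more general kinetics he found a Hopf bifurcation, but from an unstable steady state. We prove that the network has attracting limit cycles for Michaelis--Menten kinetics and for power-law kinetics. It also has any prescribed number of attracting limit cycles for kinetics that are arbitrarily $C^1$-close to mass action. In our examples every rate is a constant times the product of the activities of the reactants. No Hopf bifurcation can occur in this class of kinetics. Nevertheless, an open and dense set of $C^1$ activities admits stable oscillations for suitable rate constants. The proof uses two singular limits, which reduce the network to a perturbed harmonic oscillator, and an explicit Melnikov function. The case of exact mass action remains open.
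\end{abstract}
\textit{Keywords:} Dual futile cycle, multisite phosphorylation, limit cycles, GSPT, Melnikov function
\newline
\textit{2020 Mathematics Subject Classification:} 34C25, 34E13, 34E15, 37G15, 92C45

\section{Introduction}

Phosphorylation of a protein at several sites is a basic mechanism of cell signalling. One would like to know which of the resulting reaction networks can act as switches and which can act as clocks \cite{conradishiu}. For clocks, the usual test is to search for a Hopf bifurcation, since this is an algebraic problem about the Jacobian at a steady state. When the search fails, few tools are left for deciding whether periodic orbits exist.

The best-known example of this difficulty is the sequential and distributive dual futile cycle:
\begin{equation}\label{eq:network}
\begin{aligned}
A+E\;\underset{2}{\overset{1}{\rightleftharpoons}}\;U\;\overset{3}{\longrightarrow}\;B+E\;\underset{5}{\overset{4}{\rightleftharpoons}}\;V\;\overset{6}{\longrightarrow}\;C+E,\\
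C+F\;\underset{8}{\overset{7}{\rightleftharpoons}}\;X\;\overset{9}{\longrightarrow}\;B+F\;\underset{11}{\overset{10}{\rightleftharpoons}}\;Y\;\overset{12}{\longrightarrow}\;A+F.
\end{aligned}
\end{equation}
We use the notation of \cite{vassena}. The species $A$, $B$, $C$ are the substrate with zero, one and two phosphate groups, $E$ is the kinase, $F$ is the phosphatase, and $U,V,X,Y$ are complexes. We denote concentrations by the same letters and the rate of reaction $j$ by $r_j$. The equations are
\begin{equation}\label{eq:full}
\begin{aligned}
A'&=-r_1+r_2+r_{12}, &\qquad U'&=r_1-r_2-r_3,\\
B'&=r_3-r_4+r_5+r_9-r_{10}+r_{11}, & V'&=r_4-r_5-r_6,\\
C'&=r_6-r_7+r_8, & X'&=r_7-r_8-r_9,\\
E'&=-U'-V', & Y'&=r_{10}-r_{11}-r_{12},\\
F'&=-X'-Y'.
\end{aligned}
\end{equation}
They conserve the totals
\begin{equation}\label{eq:totals}
E_T=E+U+V,\qquad F_T=F+X+Y,\qquad S_T=A+B+C+U+V+X+Y.
\end{equation}
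The positive states with given totals form a six-dimensional set, called a \emph{class}. The kinetics is \emph{monotone} if each $r_j$ is a positive function of its reactants alone, with positive partial derivatives.

Under mass action, \eqref{eq:network} can be bistable \cite{markevich,hellrendall}. The cycle with a single site cannot oscillate \cite{angelisontag,adls}, while several modifications of \eqref{eq:network} can \cite{jolley,suwanmajo,cms,hellrendall2}. For \eqref{eq:network} itself, oscillations have been excluded in the quasi-steady-state approximation \cite{bozeman,tung}, see also \cite{wangsontag}, and searches for Hopf bifurcations were unsuccessful \cite{errami,cfm}.

Vassena \cite{vassena} has now proved that there is no Hopf bifurcation under mass action. He also found one for general monotone kinetics. It occurs at a steady state with a positive eigenvalue, so the bifurcating orbits are unstable, and he conjectured that a stable steady state never undergoes a Hopf bifurcation. To our knowledge, no attracting periodic orbit of \eqref{eq:network} has been found for any monotone kinetics. This leaves the following question.

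\begin{problem}\label{problem}
Can the dual futile cycle sustain stable oscillations under monotone kinetics? If so, does this happen for standard rate laws, and how far from mass action does one have to go?
\end{problem}

We approach Problem \ref{problem} through a regime in which the rate constants have very different orders of magnitude. The cycle $A\to B\to A$ carries a large flux and is nearly of zero order, as in \cite{goldbeter}, so $B$ integrates the difference between the available amounts of the two enzymes. The cycle $B\to C\to B$ carries a small flux and acts mainly by sequestering enzymes. Sequestration of the kinase in $V$ supplies a restoring force, and the pair $(B,V)$ becomes a harmonic oscillator. Sequestration of the phosphatase in $X$ can feed energy into this oscillator. The latter effect is nonlinear and is not visible in the Jacobian at the steady state.

\subsection{Summary of main results}
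Theorem \ref{thm:main} answers Problem \ref{problem}. Stable oscillations occur for Michaelis--Menten kinetics and for power-law kinetics. Arbitrarily many stable limit cycles occur at an arbitrarily small $C^1$-distance from mass action. In each case, only the rates $r_7,r_8,r_9$ of a single enzymatic step differ from mass action. Theorem \ref{thm:generic} shows that the capacity for stable oscillations is $C^1$-generic in a natural class of kinetics containing mass action. The theorem of \cite{vassena} excludes Hopf bifurcations throughout this class.

We do not decide whether \eqref{eq:network} has periodic orbits under exact mass action.

\subsection{Outline}
Section \ref{sec:kinetics} introduces the kinetics and the persistence results that we use. The theorems are stated in Section \ref{sec:main}. The two singular limits are treated in Sections \ref{sec:reservoir} and \ref{sec:oscillator}. We analyse the Melnikov function in Sections \ref{sec:case12} and \ref{sec:case3} and finish the proofs in Section \ref{sec:completing}. Section \ref{sec:discussion} relates the results to the literature.

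\section{Activity kinetics}\label{sec:kinetics}
We work with kinetics of the type considered by Sontag \cite{sontag}.

\begin{definition}
An \textnormal{activity} is a continuous function $\theta:[0,\infty)\to[0,\infty)$ with $\theta(0)=0$ that is $C^1$ with $\theta'>0$ on $(0,\infty)$. \textnormal{Activity kinetics} is given by one activity $\theta_Z$ for each species $Z$ and by rate constants $\kappa_j>0$, through
\begin{equation}\label{eq:rates}
r_j=\kappa_j\prod_{Z\text{ reactant of }j}\theta_Z(Z),\qquad j=1,\dots,12.
\end{equation}
\end{definition}

Such kinetics is monotone. The choice $\theta(z)=z$ for all species is mass action. The choices $\theta(z)=z/(1+z/K)$ and $\theta(z)=z^q$ give Michaelis--Menten and power-law kinetics. Here ``Michaelis--Menten'' refers to saturating rate laws for the reactions in \eqref{eq:network}, as in \cite{vassena}. No complexes are eliminated.

For $h>0$, consider the substitution
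\begin{equation}\label{eq:rescale}
\theta_Z(z)\mapsto h\,\theta_Z(z/h)\ \text{ for all }Z,\qquad \kappa_j\mapsto\kappa_j/h\ \text{ for }j\in\{1,4,7,10\}.
\end{equation}
If $z(t)$ solves the old system, then $hz(t)$ solves the new one, since all rates are multiplied by $h$.

The main theorem of \cite{vassena} states that, under mass action with any positive rate constants, the Jacobian of \eqref{eq:full} at a positive steady state has no eigenvalue $\mathrm i\omega$ with $\omega\in\mathbb R\setminus\{0\}$. It extends to activity kinetics by the parametrization of Jacobians that goes back to Clarke \cite{clarke}.

\begin{lemma}\label{lem:nohopf}
For any activity kinetics, the Jacobian of \eqref{eq:full} at a positive steady state has no nonzero purely imaginary eigenvalue.
\end{lemma}
\begin{proof}
At the steady state, put $\widehat Z=\theta_Z(Z)/\theta_Z'(Z)>0$ for each species. Then $\partial r_j/\partial Z=r_j/\widehat Z$ for each reactant $Z$ of reaction $j$. Choose mass action constants for which the rates at the point $(\widehat Z)$ equal the numbers $r_j$. This point is a steady state of the mass action system, and the two Jacobians coincide.
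\end{proof}

Lemma \ref{lem:nohopf} is not used in the proofs of our theorems.

\subsection{Further background}
A \emph{stable limit cycle} is a nonconstant periodic orbit whose nontrivial Floquet multipliers lie in the open unit disc. A \emph{sink} is a steady state whose eigenvalues have negative real parts. For \eqref{eq:full}, both notions refer to the flow within a class. Stable limit cycles and sinks persist under $C^1$-small perturbations of the vector field.

We also need the following standard result of geometric singular perturbation theory (GSPT).

\begin{lemma}[Fenichel \cite{fenichel}]\label{lem:fenichel}
Consider
\[
u'=\Phi(u,w,\epsilon),\qquad \epsilon w'=\Psi(u,w,\epsilon),
\]
with $\Phi,\Psi$ smooth up to $\epsilon=0$. Suppose that $w_0$ is smooth on an open set $\Omega$, that $\Psi(u,w_0(u),0)=0$, and that all eigenvalues of $D_w\Psi(u,w_0(u),0)$ have negative real parts for $u\in\Omega$. Let $\Gamma\subset\Omega$ be a stable limit cycle (a sink) of the reduced problem $u'=\Phi(u,w_0(u),0)$. Then for all $0<\epsilon\ll1$ the full system has a stable limit cycle (a sink) that is $\mathcal O(\epsilon)$-close to the graph of $w_0$ over $\Gamma$.
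\end{lemma}

\section{Main result}\label{sec:main}
We take $\theta_Z(z)=z$ for the seven species $Z\ne C,X$, and consider three cases for the other two:
\begin{enumerate}
\item[(i)] \emph{Michaelis--Menten kinetics:} $\theta_C(z)=z/(1+z/K_C)$ and $\theta_X(z)=z/(1+z/K_X)$, with $K_C,K_X>0$.
\item[(ii)] \emph{Power-law kinetics:} $\theta_C(z)=z^{1/2}$ and $\theta_X(z)=z^q$, with $q>0$.
\item[(iii)] \emph{Kinetics $\tau$-close to mass action:} $\theta_C$ and $\theta_X$ are smooth, equal the identity outside a compact subset of $(0,\infty)$, and satisfy $\sup|\theta_C'-1|\le\tau$ and $\sup|\theta_X'-1|\le\tau$.
\end{enumerate}

\begin{definition}
A choice of activities \textnormal{admits $N$ stable oscillations} if there are rate constants $\kappa_1,\dots,\kappa_{12}>0$ and a class in which \eqref{eq:full}, \eqref{eq:rates} has a sink and at least $N$ stable limit cycles.
\end{definition}

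The rate constants and totals with this property form an open set.

\begin{theorem}\label{thm:main}
The activities \textnormal{(i)} admit a stable oscillation whenever $K_X/K_C$ is sufficiently small. The activities \textnormal{(ii)} admit a stable oscillation whenever $q$ is sufficiently small. For every $\tau>0$ and $N\in\mathbb N$, there are activities of type \textnormal{(iii)} that admit $N$ stable oscillations.
\end{theorem}

By persistence, the other seven species in case (i) may also be given Michaelis--Menten activities, with sufficiently large constants $K$. All twelve rates are then saturating.

Next, let $\mathcal A$ be the set of $9$-tuples $\theta=(\theta_Z)$ of activities that are $C^1$ on $[0,\infty)$ with $\theta_Z'(0)>0$. Mass action belongs to $\mathcal A$. We use the complete metric
\[
d(\theta,\tilde\theta)=\min\Big\{1,\ \max_Z\,\sup_{z\ge0}\big|\log\theta_Z'(z)-\log\tilde\theta_Z'(z)\big|\Big\}.
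\]

\begin{theorem}\label{thm:generic}
For each $N$, the activities that admit $N$ stable oscillations form an open and dense subset of $\mathcal A$. Hence the activities that admit $N$ stable oscillations for every $N$ form a dense $G_\delta$ subset.
\end{theorem}

The proof of Theorem \ref{thm:main} involves three small parameters $b,\epsilon,\delta$. They are chosen in this order, each one small depending on the previous ones. Until Section \ref{sec:completing}, we set
\begin{equation}\label{eq:irreversible}
\kappa_2=\kappa_5=\kappa_8=\kappa_{11}=0,
\end{equation}
and we assume that $\theta_C,\theta_X$ are smooth on $(0,\infty)$ and that the other activities are the identity.

\section{The reservoir limit}\label{sec:reservoir}
In the first limit, $A$, $U$ and $Y$ become large. Fix positive numbers $\kappa_3,\kappa_4,\kappa_6,\kappa_7,\kappa_9,\kappa_{12}$ and $K,e_0,f_0$. For $\delta>0$, put
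\begin{equation}\label{eq:delta}
\kappa_1=1,\quad \kappa_{10}=\frac1{\delta K},\quad E_T=\frac1{\delta\kappa_3}+e_0,\quad F_T=\frac1{\delta\kappa_{12}}+f_0,\quad S_T=E_T+F_T+\frac1\delta.
\end{equation}
We show that the reduced problem for $\delta\to0$ is
\begin{equation}\label{eq:four}
\begin{aligned}
\Big(1+\frac K{B^2}\Big)B'&=\kappa_3(e_0-1-V)-\kappa_{12}\Big(f_0-\frac KB-X\Big)-\kappa_4B+\frac{\kappa_7K\theta_C(C)}B,\\
V'&=\kappa_4B-\kappa_6V,\\
C'&=\kappa_6V-\frac{\kappa_7K\theta_C(C)}B,\\
X'&=\frac{\kappa_7K\theta_C(C)}B-\kappa_9\theta_X(X).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:reservoir}
Suppose that \eqref{eq:four} has a sink and $N$ stable limit cycles in $(0,\infty)^4$. Then, for all $0<\delta\ll1$, so does \eqref{eq:full} with \eqref{eq:irreversible} and \eqref{eq:delta}, within the class given by \eqref{eq:delta}.
\end{lemma}
\begin{proof}
Let $Q=B-F$ and use $(Q,V,C,X,E,F)$ as coordinates. By \eqref{eq:totals},
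\[
A=\frac1\delta-Q-C+E,\qquad U=\frac1{\delta\kappa_3}+e_0-E-V,\qquad Y=\frac1{\delta\kappa_{12}}+f_0-F-X.
\]
From \eqref{eq:full} and \eqref{eq:irreversible} we have
\[
Q'=r_3-r_{12}-r_4+r_7,\qquad E'=r_3+r_6-r_1-r_4,\qquad F'=r_9+r_{12}-r_7-r_{10}.
\]
The terms $1/\delta$ in $r_3$ and $r_{12}$ cancel in the first equation. With $B=Q+F$, we obtain
\begin{align*}
Q'&=\kappa_3(e_0-E-V)-\kappa_{12}(f_0-F-X)-\kappa_4BE+\kappa_7\theta_C(C)F,\\
V'&=\kappa_4BE-\kappa_6V,\\
C'&=\kappa_6V-\kappa_7\theta_C(C)F,\\
X'&=\kappa_7\theta_C(C)F-\kappa_9\theta_X(X),\\
\delta E'&=1-E+\delta\big[\kappa_3(e_0-E-V)+(Q+C-E)E+\kappa_6V-\kappa_4BE\big],\\
\delta F'&=1-K^{-1}(Q+F)F+\delta\big[\kappa_{12}(f_0-F-X)+\kappa_9\theta_X(X)-\kappa_7\theta_C(C)F\big].
\end{align*}
This system is slow-fast, with the critical manifold $E=1$, $F=K/B$, $B>0$. It is a smooth graph over the slow variables, because $B\mapsto Q=B-K/B$ is a diffeomorphism $(0,\infty)\to\mathbb R$. The fast eigenvalues are $-1$ and $-(B+F)/K<0$. Since $Q'=(1+K/B^2)B'$ on the critical manifold, the reduced problem is \eqref{eq:four}.

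Lemma \ref{lem:fenichel} now gives the sink and the cycles. Along them, $B,V,C,X,E,F$ are close to their positive limits, while $A,U,Y\to\infty$ as $\delta\to0$. All concentrations are therefore positive.
\end{proof}

\section{Reduction to a planar oscillator}\label{sec:oscillator}
We treat the cases (i)--(iii) together. Let
\[
\mathcal D=\{(x,p):(x-1)^2+p^2<1\}.
\]
We assume that two functions $a$ and $g$ are given, with the following properties.
\begin{enumerate}
\item[(A1)] The function $a:(0,\infty)\to(0,\infty)$ is smooth, $a'>0$, and its range contains $(0,2)$. We write $\sigma=a^{-1}$.
\item[(A2)] The function $g(\eta,\epsilon)$ is smooth near $J\times\{0\}$, where $J\ni0$ is an open interval. It satisfies $g(0,0)=0$ and $\partial_\eta g(\eta,0)>0$ on $J$. The inverse $\varphi$ of $g(\cdot,0)$ is defined at $\sigma'(x)p$ for all $(x,p)\in\mathcal D$.
\item[(A3)] For all $b>0$ and $0<\epsilon<\frac12$ there are activities $\theta_C,\theta_X$, smooth on $(0,\infty)$, and positive numbers $k,\kappa_9,X_0$, such that for $s>0$ and $\eta\in J$ we have $X_0+\epsilon^2b\eta>0$ and
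\[
k\,\theta_C(\epsilon s)=\epsilon^{-1}a(s),\qquad \kappa_9\,\theta_X(X_0+\epsilon^2b\eta)=1+\epsilon g(\eta,\epsilon).
\]
\end{enumerate}

\subsection{Scaling of parameters and variables}
Fix $b,\nu>0$. With the data from (A3), we choose the parameters of \eqref{eq:four} as
\begin{equation}\label{eq:parameters}
\begin{gathered}
\kappa_3=\epsilon^{-1},\qquad \kappa_4=\epsilon,\qquad \kappa_6=\epsilon^2,\qquad \kappa_{12}=\epsilon^{-3},\\
K=b\nu\epsilon,\qquad \kappa_7=k/K,\qquad e_0=1+\epsilon^{-2},\qquad f_0=X_0+b\nu\epsilon^2.
\end{gathered}
\end{equation}
We introduce variables $(x,p,s,\eta)$ by
\begin{equation}\label{eq:variables}
B=\epsilon^{-1}x,\qquad V=\epsilon^{-2}-p,\qquad C=\epsilon s,\qquad X=X_0+\epsilon^2b\eta.
\end{equation}
The terms of \eqref{eq:four} then become
\begin{gather*}
\kappa_3(e_0-1-V)=\epsilon^{-1}p,\qquad -\kappa_{12}\Big(f_0-\frac KB-X\Big)=\epsilon^{-1}\big(b\eta+b\nu(x^{-1}-1)\big),\\
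\kappa_4B=x,\qquad \kappa_6V=1-\epsilon^2p,\qquad \frac{\kappa_7K\theta_C(C)}B=\frac{a(s)}x.
\end{gather*}
Thus \eqref{eq:four} is equivalent to
\begin{equation}\label{eq:scaled}
\begin{aligned}
(1+b\nu\epsilon^3x^{-2})\,x'&=p+b\eta+b\nu(x^{-1}-1)+\epsilon\big(a(s)/x-x\big),\\
p'&=1-x-\epsilon^2p,\\
\epsilon s'&=1-\epsilon^2p-a(s)/x,\\
\epsilon^2b\,\eta'&=a(s)/x-1-\epsilon g(\eta,\epsilon).
\end{aligned}
\end{equation}

\subsection{Analysis in the scaling chart}
At $\epsilon=0$ the last two equations in \eqref{eq:scaled} impose the same condition $a(s)=x$, and they leave $\eta$ undetermined. We therefore blow up the set $\{a(s)=x,\ \epsilon=0\}$. Only the scaling chart
\begin{equation}\label{eq:chart}
a(s)=x(1+\epsilon\xi),\qquad\text{that is,}\qquad s=\sigma(x+\epsilon x\xi),
\end{equation}
is needed. In this chart the third equation reads $s'=-\xi-\epsilon p$. Differentiating \eqref{eq:chart} gives
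\[
s'=\sigma'(x+\epsilon x\xi)\big((1+\epsilon\xi)x'+\epsilon x\xi'\big).
\]
We arrive at
\begin{equation}\label{eq:slowfast}
\begin{aligned}
x'&=y,&\qquad \epsilon\xi'&=-\frac1x\left(\frac{\xi+\epsilon p}{\sigma'(x+\epsilon x\xi)}+(1+\epsilon\xi)y\right),\\
p'&=1-x-\epsilon^2p,& \epsilon\eta'&=\frac1b\big(\xi-g(\eta,\epsilon)\big),
\end{aligned}
\end{equation}
where $y$ abbreviates
\[
y=\frac{p+b\eta+b\nu(x^{-1}-1)+\epsilon(1+\epsilon\xi-x)}{1+b\nu\epsilon^3x^{-2}}.
\]
The right hand sides are smooth up to $\epsilon=0$ for $(x,p,\xi,\eta)\in\mathcal D\times\mathbb R\times J$.

\begin{lemma}\label{lem:critical}
Let $\Omega$ be an open disc centred at $(1,0)$ of radius less than $1$, and fix $\nu>0$. For all sufficiently small $b>0$, the system \eqref{eq:slowfast} has a critical manifold that is a smooth graph over $\Omega$, along which both fast eigenvalues have negative real parts. The reduced problem is
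\begin{equation}\label{eq:planar}
\begin{aligned}
x'&=p+b\big[\varphi(-\sigma'(x)p)+\nu(x^{-1}-1)\big]+\mathcal O(b^2),\\
p'&=1-x.
\end{aligned}
\end{equation}
It is smooth in $(x,p,b)$ up to $b=0$, and it has a sink at $(1,0)$ for $b>0$.
\end{lemma}
\begin{proof}
At $\epsilon=0$, the fast right hand sides vanish if and only if $\xi=-\sigma'(x)y$ and $\eta=\varphi(\xi)$. Inserting this into the definition of $y$ gives
\begin{equation}\label{eq:implicit}
y=p+b\,\varphi(-\sigma'(x)y)+b\nu(x^{-1}-1).
\end{equation}
By (A2) and the implicit function theorem, \eqref{eq:implicit} has a unique solution $y(x,p,b)$ close to $p$, smooth near $\overline\Omega\times\{0\}$. This gives the graph, and expanding in $b$ gives \eqref{eq:planar}.

At $\epsilon=0$, the Jacobian of the fast right hand sides with respect to $(\xi,\eta)$ is
\[
\begin{pmatrix}-\dfrac1{x\sigma'(x)}&-\dfrac bx\\[3mm] \dfrac1b&-\dfrac{\partial_\eta g(\eta,0)}b\end{pmatrix}.
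\]
Its trace is negative and its determinant is positive.

Finally, $\varphi(0)=0$ implies $y(1,0,b)=0$, so $(1,0)$ is a steady state. Put $c=1+b\varphi'(0)\sigma'(1)>0$. Differentiating \eqref{eq:implicit} at this point gives $y_x=-b\nu/c$ and $y_p=1/c$. The linearization therefore has trace $-b\nu/c<0$ and determinant $1/c>0$.
\end{proof}

\subsection{The Melnikov function}
For $b=0$, the system \eqref{eq:planar} is a harmonic oscillator with solutions $x=1+\rho\cos t$, $p=-\rho\sin t$. Let $\varphi_e(\xi)=\frac12(\varphi(\xi)+\varphi(-\xi))$ be the even part of $\varphi$. For $0<\rho<1$ we define
\begin{equation}\label{eq:melnikov}
\begin{aligned}
G(\rho)&=\int_0^{2\pi}\rho\cos t\;\varphi_e\big(\sigma'(1+\rho\cos t)\,\rho\sin t\big)\,dt,\\
D(\rho)&=\int_0^{2\pi}\frac{\rho^2\cos^2t}{1+\rho\cos t}\,dt=2\pi\left(\frac1{\sqrt{1-\rho^2}}-1\right),\\
M(\rho)&=G(\rho)-\nu D(\rho).
\end{aligned}
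\end{equation}

\begin{lemma}\label{lem:melnikov}
Assume \textnormal{(A1)--(A3)}. Suppose that, for some $\nu>0$, the function $M$ has $N$ distinct zeros in $(0,1)$ at which $M'<0$. Then there is a $b>0$ such that, for all $0<\epsilon\ll1$, the system \eqref{eq:four} with the parameters \eqref{eq:parameters} has a sink and $N$ stable limit cycles in $(0,\infty)^4$.
\end{lemma}
\begin{proof}
Take the radius of $\Omega$ larger than the $N$ zeros. We use the classical Poincar\'e--Pontryagin--Melnikov argument, see \cite[Chapter 4]{gh}. Along \eqref{eq:planar}, the function $H=\frac12((x-1)^2+p^2)$ satisfies
\[
H'=b\left[(x-1)\varphi(-\sigma'(x)p)-\nu\frac{(x-1)^2}x\right]+\mathcal O(b^2).
\]
The integral of the bracket over the unperturbed orbit of radius $\rho$ is $M(\rho)$, because the odd part of $\varphi$ cancels under $t\mapsto-t$. Since $H=\rho^2/2$, the return map on the section $\{p=0,\ x=1+\rho\}$ is
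\[
\rho\mapsto\rho+b\,\frac{M(\rho)}\rho+\mathcal O(b^2).
\]
It is smooth in $(\rho,b)$ near each zero $\rho_*$. Divide the fixed point equation by $b$ and apply the implicit function theorem. This gives a fixed point $\rho_*+\mathcal O(b)$ with multiplier $1+bM'(\rho_*)/\rho_*+\mathcal O(b^2)$, which lies in $(0,1)$ for small $b>0$.

Fix $b>0$ so small that this holds for all $N$ zeros and that Lemma \ref{lem:critical} applies. By Lemma \ref{lem:fenichel}, the $N$ cycles and the sink persist in \eqref{eq:slowfast} for all $0<\epsilon\ll1$. They stay in a fixed compact subset of $\mathcal D\times\mathbb R\times J$. For small $\epsilon$, \eqref{eq:variables} and \eqref{eq:chart} map a neighbourhood of this set diffeomorphically into $(0,\infty)^4$.
\end{proof}

\begin{remark}\label{rem:both}
The mechanism needs both nonlinearities. If $\varphi$ is linear, then $\varphi_e=0$. If $\sigma$ is linear, then the integrand of $G$ changes sign under $t\mapsto\pi-t$. In either case $G=0$ and $M=-\nu D<0$.
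\end{remark}

\section{Cases (i) and (ii)}\label{sec:case12}
In case (i), we take
\[
K_C=\epsilon,\qquad K_X=\epsilon^3b,\qquad k=5\epsilon^{-2},\qquad X_0=\epsilon^2b,\qquad \kappa_9=\frac{1+\epsilon}{K_X}.
\]
Then $X=\epsilon^2b(1+\eta)$, and
\[
k\theta_C(\epsilon s)=\frac1\epsilon\,\frac{5s}{1+s},\qquad \kappa_9\theta_X(X)=\frac{(1+\epsilon)(1+\eta)}{1+\eta+\epsilon}=1+\epsilon\,\frac\eta{1+\eta+\epsilon}.
\]
These formulas define $a$ and $g$, with $J=(-1,\infty)$, and they give
\begin{equation}\label{eq:casei}
\sigma(x)=\frac x{5-x},\qquad \varphi(\xi)=\frac\xi{1-\xi}\quad(\xi<1),\qquad \varphi_e(\xi)=\frac{\xi^2}{1-\xi^2}.
\end{equation}
On $(0,2)$ we have $0<\sigma'(x)=5/(5-x)^2<5/9$. Hence (A1)--(A3) hold.

In case (ii), we take
\[
q=\epsilon,\qquad k=\epsilon^{-3/2},\qquad X_0=\epsilon^2b,\qquad \kappa_9=X_0^{-\epsilon}.
\]
Then $k\theta_C(\epsilon s)=\epsilon^{-1}\sqrt s$ and $\kappa_9\theta_X(X)=(1+\eta)^\epsilon$. The function $g(\eta,\epsilon)=((1+\eta)^\epsilon-1)/\epsilon$ extends smoothly to $\epsilon=0$, with $g(\eta,0)=\log(1+\eta)$. Hence (A1)--(A3) hold with $J=(-1,\infty)$ and
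\begin{equation}\label{eq:caseii}
\sigma(x)=x^2,\qquad \varphi(\xi)=e^\xi-1,\qquad \varphi_e(\xi)=\cosh\xi-1.
\end{equation}

\begin{lemma}\label{lem:case12}
For both \eqref{eq:casei} and \eqref{eq:caseii}, there are $\nu>0$ and $\rho_*\in(0,1)$ with $M(\rho_*)=0$ and $M'(\rho_*)<0$.
\end{lemma}
\begin{proof}
Pairing $t$ with $\pi-t$ in \eqref{eq:melnikov} gives
\[
G(\rho)=\int_{-\pi/2}^{\pi/2}\rho\cos t\,\Big[\varphi_e\big(\sigma'(1+\rho\cos t)\rho\sin t\big)-\varphi_e\big(\sigma'(1-\rho\cos t)\rho\sin t\big)\Big]dt.
\]
In both cases, $\sigma'$ is positive and strictly increasing on $(0,2)$, and $\varphi_e(\xi)$ is strictly increasing in $|\xi|$. Hence $G>0$ on $(0,1)$. The arguments of $\varphi_e$ are bounded in absolute value by $5/9$ in case (i) and by $4$ in case (ii), so $G$ is bounded. On the other hand, $D(\rho)\to\infty$ as $\rho\to1$.

The smooth function $R=G/D$ is therefore positive and tends to $0$ as $\rho\to1$. Choose $\rho_*$ with $R'(\rho_*)<0$, and put $\nu=R(\rho_*)>0$. Then $M=D\,(R-\nu)$ vanishes at $\rho_*$, and $M'(\rho_*)=D(\rho_*)R'(\rho_*)<0$.
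\end{proof}

\begin{remark}
We also have $G=\mathcal O(\rho^3)$ and $D\ge\pi\rho^2$, so $R\to0$ as $\rho\to0$. Thus $M$ has no zeros for $\nu>\max R$ and at least two for $0<\nu<\max R$. The zeros appear at a positive amplitude, and the steady state is a sink for every $\nu>0$. This is consistent with Lemma \ref{lem:nohopf}.
\end{remark}

\section{Case (iii)}\label{sec:case3}
Here we prescribe the zeros of $G$ first and construct the activities afterwards.

\begin{lemma}\label{lem:case3}
Let $\tau>0$ and $N\in\mathbb N$. There are functions $a$ and $g$ that satisfy \textnormal{(A1)--(A3)} with activities of type \textnormal{(iii)}, and there is a $\nu>0$, such that $M$ has $N$ distinct zeros at which $M'<0$.
\end{lemma}
\begin{proof}
Choose $0<\rho_1<\dots<\rho_{2N}<\frac12$ and define
\[
\Pi(u)=\prod_{i=1}^{2N}(u-\rho_i^2)=\sum_{l=0}^{2N}\pi_lu^l,\qquad c_l=\int_0^{2\pi}\cos^{2l+2}t\,\sin^2t\,dt>0,\qquad P(u)=\sum_{l=0}^{2N}\frac{\pi_l}{c_l}u^{2l+1}.
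\]
Let $\chi_1$ be a smooth function that equals $1$ on $[\frac12,\frac32]$ and has support in $(\frac14,\frac74)$. Let $\chi_2$ be a smooth function that equals $1$ on $[-1,1]$ and has support in $(-2,2)$. For small $\lambda>0$, put
\[
\sigma(x)=x+\chi_1(x)\int_1^x\Big(\sqrt{1+\lambda P(u-1)}-1\Big)du,\qquad \varphi(\xi)=\xi+\lambda\chi_2(\xi)\xi^2,
\]
where the second term of $\sigma$ is understood to be zero outside the support of $\chi_1$.

Both $\sigma'$ and $\varphi'$ tend uniformly to $1$ as $\lambda\to0$. For small $\lambda$, the maps $\sigma$ and $\varphi$ are therefore diffeomorphisms of $[0,\infty)$ and $\mathbb R$, respectively. Their inverses $a=\sigma^{-1}$ and $g=\varphi^{-1}$ equal the identity outside $(\frac14,\frac74)$ and $(-2,2)$, respectively. We fix $\lambda>0$ so small that
\[
\sigma'<2,\qquad |a'-1|\le\tau,\qquad |g'-1|\le\tau
\]
everywhere. Then (A1) and (A2) hold with $J=(-2,2)$ and with $g$ independent of $\epsilon$.

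For $b>0$ and $0<\epsilon<\frac12$, put $k=\epsilon^{-2}$, $X_0=\epsilon b$, $\kappa_9=1/X_0$ and
\[
\theta_C(z)=\epsilon\,a\Big(\frac z\epsilon\Big),\qquad \theta_X(z)=X_0+\epsilon X_0\,g\Big(\frac{z-X_0}{\epsilon X_0}\Big).
\]
Since $X_0+\epsilon^2b\eta=X_0(1+\epsilon\eta)$, condition (A3) holds. We have $\theta_C(z)=z$ outside $[\frac14\epsilon,\frac74\epsilon]$, and $\theta_X(z)=z$ outside $[(1-2\epsilon)X_0,(1+2\epsilon)X_0]$. The derivatives of $\theta_C$ and $\theta_X$ are values of $a'$ and $g'$. These activities are therefore of type (iii).

For $\rho\le\frac12$, the argument of $\varphi_e$ in \eqref{eq:melnikov} lies in $[-1,1]$, where $\varphi_e(\xi)=\lambda\xi^2$. Moreover, $\sigma'(1+\rho\cos t)^2=1+\lambda P(\rho\cos t)$. Using $\int_0^{2\pi}\cos t\,\sin^2t\,dt=0$, we find
\[
G(\rho)=\lambda\rho^3\int_0^{2\pi}\cos t\,\sin^2t\,\big(1+\lambda P(\rho\cos t)\big)\,dt=\lambda^2\rho^4\,\Pi(\rho^2).
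\]
Thus $G$ has the simple zeros $\rho_1,\dots,\rho_{2N}$. The sign of $G'$ alternates along them, so $G'<0$ at $N$ of them. For small $\nu>0$, these persist as zeros of $M=G-\nu D$ with $M'<0$.
\end{proof}

\section{Completing the proofs of Theorems \ref{thm:main} and \ref{thm:generic}}\label{sec:completing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:case12} and \ref{lem:case3} provide the hypothesis of Lemma \ref{lem:melnikov}, with $N=1$ in cases (i) and (ii). Fix $b$ as in that lemma. For every sufficiently small $\epsilon>0$, the system \eqref{eq:four} then has a sink and $N$ stable limit cycles. For each such $\epsilon$, Lemma \ref{lem:reservoir} gives a $\delta>0$ for which the same holds for \eqref{eq:full} under \eqref{eq:irreversible}, within one class.

Now give $\kappa_2,\kappa_5,\kappa_8,\kappa_{11}$ small positive values. The totals \eqref{eq:totals} are still conserved, and the perturbation is $C^1$-small on compact subsets of the class. The sink and the cycles persist, so the activities admit $N$ stable oscillations.

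This proves case (iii). It also proves case (ii), where $q=\epsilon$ is any sufficiently small positive number. In case (i), the ratio $K_X/K_C=b\epsilon^2$ takes all sufficiently small positive values. The rescaling \eqref{eq:rescale} multiplies $K_C$ and $K_X$ by the same arbitrary factor $h$, so every pair with such a ratio is covered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For fixed rate constants, convergence in $d$ implies $C^1$-convergence of the vector field on compact sets. The set in question is therefore open.

To prove density, let $\theta\in\mathcal A$ and $\tau>0$. By Theorem \ref{thm:main}, there is a $\vartheta\in\mathcal A$ with $|\log\vartheta_Z'|\le\tau$ for all $Z$ that admits $N$ stable oscillations. Choose $L$ so that the sink and the cycles lie in $(0,L)^9$. For $h>0$, let $\psi_h$ be the continuous function that vanishes on $[0,hL]$, is affine on $[hL,2hL]$, and equals the identity on $[2hL,\infty)$. Define $\tilde\theta\in\mathcal A$ by
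\[
\tilde\theta_Z(0)=0,\qquad \tilde\theta_Z'(z)=\theta_Z'(\psi_h(z))\,\vartheta_Z'(z/h).
\]
Since $\log\theta_Z'$ is continuous at $0$, we have $d(\theta,\tilde\theta)\le2\tau$ for small $h$. On $[0,hL]$ we have
\[
\tilde\theta_Z(z)=\theta_Z'(0)\,h\,\vartheta_Z(z/h).
\]
The positive factors $\theta_Z'(0)$ can be absorbed into the rate constants. By \eqref{eq:rescale}, $\tilde\theta$ admits $N$ stable oscillations, located in $(0,hL)^9$. The last assertion follows from Baire's theorem.
\end{proof}

\section{Discussion}\label{sec:discussion}
The dual futile cycle can sustain stable oscillations without any additional species or reactions. In our examples the oscillations coexist with a stable steady state, and a finite perturbation is needed to start them. The construction is asymptotic, and we make no claim that its parameter values occur in cells.

The method does not reach exact mass action, for which $\sigma$ and $\varphi$ are linear, see Remark \ref{rem:both}. Nor can we pass to the limit $\tau\to0$ in case (iii), because the rate constants depend on $\tau$. The closeness in case (iii) is in $C^1$ only, since $\theta_X$ is modified on an interval of relative length $\mathcal O(\epsilon)$.

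Theorem \ref{thm:generic} does restrict the ways in which the mass action problem can be settled. If mass action admits no stable oscillations, then it belongs to a nowhere dense subset of $\mathcal A$. No argument that covers all rate constants and all activities in a fixed $C^1$-neighbourhood of mass action can exclude them.

\subsection{Comparison with previous work}

\textbf{Hopf bifurcations}. The closest work is \cite{vassena}, which follows \cite{errami,cfm}. Its periodic orbits use the freedom of parameter-rich kinetics \cite{vassenastadler} to prescribe the partial derivatives of the rates independently, and they are unstable near the bifurcation. Our orbits are attracting, and their number is unbounded. They occur for kinetics whose steady-state Jacobians are exactly those of mass action. Our results are compatible with the conjecture of \cite{vassena} on stable steady states. They show that this conjecture would not rule out stable oscillations.

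\textbf{Quasi-steady-state reductions}. The results of \cite{wangsontag,bozeman,tung} concern the regime in which the enzymes are scarce and the complexes are fast. In our regime, a large amount of kinase is stored in the complex $V$, which is one of the two slow variables. The oscillator is therefore lost when all complexes are eliminated.

\textbf{Modified networks}. The oscillations in \cite{jolley,suwanmajo,cms,hellrendall2} rely on a random order of phosphorylation, on a processive step, or on a cascade of cycles. We keep the network \eqref{eq:network} and change three of its rates. Lifting hyperbolic orbits through successive perturbations is a standard technique for reaction networks, see \cite{hellrendall2,banaji}.

\textbf{Hidden oscillations}. Limit cycles that linear stability criteria fail to detect are known in control theory from counterexamples to the Aizerman and Kalman conjectures \cite{bernatllibre,leonov}. As here, some of these are obtained by perturbing a marginally stable linear oscillator. Theorem \ref{thm:main} and Lemma \ref{lem:nohopf} exhibit the same phenomenon in a standard biochemical network.

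\end{document}
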